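# COMPOSITE INDEX REGRESSION AND POLYNOMIAL-TIME ESTIMATION OF MONOTONE SINGLE INDEX MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the monotone single index model, the mean of a bounded response is an unknown nondecreasing function of a linear combination of $d$ covariates. The classical estimators require a search that is exponential in $d$, and the known polynomial-time methods restrict either the link or the covariate distribution. We show that neither restriction is needed. As in composite quantile regression, the model can be viewed as a family of threshold problems with one slope and many intercepts. Our method, *composite index regression* (CIR), is deterministic, runs in polynomial time and returns a monotone single index function. For every nondecreasing link and every covariate distribution, its mean absolute error is $n^{-1/3}$ times a polynomial in $d$ and $\log n$. The exponent $1/3$ is optimal. It follows that the Bayes classifier in the binary choice model can be approached in polynomial time, whatever the error distribution and the design.

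## 1. Introduction and motivation

**1.1. Background.** Let $X\in\mathbb R^d$ and $Y\in[0,1]$, and write $f(x)=E(Y\mid X=x)$. The monotone single index model is

$$f(x)=u(\beta^Tx),\tag{1.1}$$

where the slope $\beta$ and the nondecreasing link $u:\mathbb R\to[0,1]$ are unknown. Let $\mathcal M$ be the class of all such functions. The leading case is the binary choice model $Y=I(\varepsilon\le\beta^TX)$ with $\varepsilon$ independent of $X$. There $u$ is the distribution function of the error.

Cosslett (1983) proposed maximum likelihood over $\mathcal M$, and Han (1987) proposed maximum rank correlation. Balabdaoui, Durot and Jankowski (2019) proved that least squares over $\mathcal M$ converges at the rate $n^{-1/3}$. These estimators optimize over the orderings of the sample induced by linear functions, of which there are about $n^{2(d-1)}$. The last authors point out that they know of no efficient implementation.

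**1.2. Issues with the efficient methods.** The tractable alternatives fall into three groups.

- *Lipschitz links.* Kalai (2004), Kalai and Sastry (2009) and Kakade et al. (2011) allow any bounded design. Their sample sizes are polynomial in the Lipschitz constant of $u$ times the sizes of $\beta$ and $X$. The extensions to misspecified models by Gollakota et al. (2023) and Hu, Tian and Yang (2025) keep this dependence. The results of Bylander (1998) and Chen et al. (2020) for monotone noise need a margin or a Lipschitz link.
- *Regular designs.* Groeneboom and Hendrickx (2018) and Balabdaoui and Groeneboom (2021) solve score equations under smoothness conditions on the design and the link. Wang et al. (2025) allow discontinuous links but take $X$ to be Gaussian.
- *Two-valued links.* Blum et al. (1998) and Cohen (1997) learn a halfspace whose labels are flipped with a constant probability, under any design. Diakonikolas, Kane and Tzamos (2021) removed the dependence of the sample size on the number of digits in the data.

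We ask for an estimator that has none of these restrictions. It should run in polynomial time. It should reach error $\epsilon$ from a number of observations polynomial in $d$ and $1/\epsilon$, for every link and every design. It should also belong to $\mathcal M$. To our knowledge the existence of such an estimator has been open, even without the last requirement.

A natural attempt is to estimate each halfspace $\{f>\tau\}$ separately. This meets a known barrier. Suppose we know only that $\{f>1/2\}$ is a halfspace and that $f$ stays away from $1/2$. This is the Massart noise model. Approaching the Bayes error is then intractable for statistical query algorithms [Chen et al. (2020), Diakonikolas and Kane (2022)] and under a standard cryptographic assumption [Diakonikolas et al. (2022)].

**1.3. Our contributions.** We construct an estimator that meets all three requirements. Our view of the model parallels the composite quantile regression of Zou and Yuan (2008). They observed that quantile regressions at different levels share a slope, and that combining them gives an efficiency bound valid for every error distribution, which no single level can give. The level sets of (1.1) also share a slope, and we obtain a computational guarantee of the same universal kind.

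Section 2 describes the composite structure of (1.1). Section 3 contains the main new inequality, a lower bound on the correlation between any monotone index function and a short list of test vectors. Section 4 defines CIR and states its oracle inequality. Section 5 gives applications, Section 6 the proofs and Section 7 some remarks.

## 2. The composite structure of the model

Let $\rho_\tau(t)=\tau t_++(1-\tau)t_-$ be the check function. For $y\in\{0,1\}$ and $q\in[0,1]$,

$$(y-q)^2=2\int_0^1\rho_{1-\tau}\bigl(y-I(q>\tau)\bigr)\,d\tau,\tag{2.1}$$

a case of the mixture representation of Schervish (1989). For $h\in\mathcal M$, the sets $\{h>\tau\}$ are halfspaces with a common normal vector and level-dependent intercepts. With a binary response, least squares over $\mathcal M$ is therefore a composite quantile regression whose components are weighted maximum score criteria [Manski (1975)].

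This criterion is not convex in the slope, and we do not minimize it. We use two features of its structure.

The first concerns a single level. If $f-\tau$ changes sign at $x_0$, then

$$(f(x)-\tau)\,\beta^T(x-x_0)\ge0.\tag{2.2}$$

This inequality survives any positive rescaling of $x-x_0$. It lets linear statistics control $f-\tau$ at points that make a large angle with the boundary. We cannot tell which points these are, because $\beta$ is unknown.

The second feature is that all the other levels have the same slope, so

$$\beta^Tx\le\beta^Tx'\quad\Longrightarrow\quad f(x)\le f(x').\tag{2.3}$$

This passes the control on to a set of points that we can identify. It is the step that has no counterpart under Massart noise.

We write $|\cdot|$ for the Euclidean norm of a vector and $|S|$ for the size of a set. We also put

$$\langle a,b\rangle_n=\frac1n\sum_{i=1}^na_ib_i,\qquad \|a\|_n=\frac1n\sum_{i=1}^n|a_i|,\qquad \|h\|_P=E|h(X)|.$$

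A function is identified with its vector of values at the design points when convenient. The letters $C$ and $c$ denote absolute positive constants. Ties are broken by a fixed rule. *Polynomial time* means polynomial in the bit length of rational input. The statistical statements hold for real data as well.

## 3. A universal lower bound

We need a version of the transform of Forster (2002). Algorithmic versions are due to Hardt and Moitra (2013) and Diakonikolas, Kane and Tzamos (2021). The following weak form is known, and we include a short proof for completeness.

**LEMMA 3.1.** *Given nonzero vectors $a_i\in\mathbb R^d$, $i\in R$, one can find in polynomial time a set $G\subset R$, whose vectors span a space $V$ of dimension $k\ge1$, and a linear bijection $A:V\to\mathbb R^k$, such that $|G|/k\ge|R|/d$ and*

$$\sum_{i\in G}\frac{(\gamma^TAa_i)^2}{|Aa_i|^2}\ge\frac{|G|}{2k}\qquad\text{for all unit vectors }\gamma\in\mathbb R^k.\tag{3.1}$$

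*For rational input, $A$ is rational.*

Given points $x_i$, $i\in S$, we build a *dictionary* $\mathcal D(S)\subset[-1,1]^S$. For each $j\in S$ in turn, take $x_j$ as the center. Record the indicator vector of $I_0=\{i\in S:x_i=x_j\}$, and set $R=S\setminus I_0$. Then repeat the following *pass* until $R$ is empty.

1. Apply Lemma 3.1 to $a_i=x_i-x_j$, $i\in R$. For $i\in G$ put $r_i=\|Aa_i\|_\infty$ and $p_i=Aa_i/r_i\in[-1,1]^k$.
2. For $l=1,\dots,k$, record the vector $(p_{il})_{i\in G}$, extended by zero outside $G$.
3. Let $I$ consist of the $\lceil|G|/(4k)\rceil$ indices in $G$ with the smallest $r_i$. Record the indicator vector of $I$, and delete $I$ from $R$.

The dictionary consists of the recorded vectors and their negatives. It does not depend on the responses. With $m=|S|$, it has at most $2(d+1)m^2$ elements and is computed in polynomial time.

**THEOREM 3.1 (The universal lower bound).** *Let $\beta\in\mathbb R^d$, let $u:\mathbb R\to\mathbb R$ be nondecreasing, and put $g_i=u(\beta^Tx_i)$. Then*

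$$\max_{\phi\in\mathcal D(S)}\ \sum_{i\in S}\phi_ig_i\ \ge\ \frac{1}{20d^2(1+\log m)}\sum_{i\in S}|g_i|.$$

The constant does not depend on the link, the slope or the positions of the points. Applied to $g=f-\tau$, the theorem says that if $f$ is not close to the constant $\tau$ on $S$, then some vector in the dictionary detects the difference.

## 4. The CIR estimator

Let $x_1,\dots,x_n$ be the design points and $y\in[0,1]^n$ the vector of responses. Set

$$L=\lceil\log_2(2n)\rceil,\qquad D=20d^2L,\qquad T=64D^2L,\qquad K=\Bigl\lceil\Bigl(\frac{n}{D^2L^3}\Bigr)^{1/3}\Bigr\rceil.$$

**Step 1 (Testing a fit).** Divide $[0,1]$ into $K$ intervals of equal length. For $v\in\mathbb R^n$, let $S_q$ be the set of indices $i$ with $v_i$ in the $q$th interval. Let $\mathcal A(v)$ be the set of vectors $\phi\in[-1,1]^n$ such that

- the restriction of $\phi$ to each nonempty $S_q$ belongs to $\mathcal D(S_q)$;
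- $\phi_i=1$ when $v_i<0$, and $\phi_i=-1$ when $v_i>1$.

Let $\phi(v)$ maximize $\langle\phi,y-v\rangle_n$ over $\mathcal A(v)$. The maximization is done separately on each $S_q$.

**Step 2 (Halving the error).** Start from $v^{(0)}=0$. In stage $\ell=0,\dots,L-1$, put $\theta=2^{-\ell}$ and $w_i^+=w_i^-=1$ for all $i$. For $t=1,\dots,T$, compute

$$v_t=v^{(\ell)}+n\theta\,\frac{w^+-w^-}{\sum_i(w_i^++w_i^-)},\qquad \phi_t=\phi(v_t),\qquad w_i^\pm\leftarrow w_i^\pm\Bigl(1\pm\frac{\phi_{t,i}}{8D}\Bigr).$$

Let $v^{(\ell+1)}$ be the average of $v_1,\dots,v_T$. After the last stage, truncate the entries of $v^{(L)}$ to $[0,1]$ and call the result $\tilde v$.

**Step 3 (Finding one slope for all levels).** Start with slacks $s_1=\dots=s_n=0$. Call a pair $(i,j)$ *active* if $\tilde v_i-s_i>\tilde v_j+s_j$, and consider the system

$$b^T(x_i-x_j)>0\qquad\text{for all active pairs }(i,j).\tag{4.1}$$

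If it has no solution, find an infeasible subsystem of at most $d+1$ pairs. Add $1/n$ to the slack of each index in that subsystem, and repeat. When (4.1) has a solution $\hat\beta$, return $\hat f(x)=\hat u(\hat\beta^Tx)$, where

$$\hat u(z)=\max\bigl(\{0\}\cup\{\tilde v_i-s_i:\hat\beta^Tx_i\le z\}\bigr).$$

**THEOREM 4.1 (Oracle inequality).** *CIR runs in polynomial time and returns $\hat f\in\mathcal M$. Let the $n\ge2$ observations be i.i.d. from any distribution on $\mathbb R^d\times[0,1]$, and let $0<\delta<1/2$. With probability at least $1-\delta$,*

$$\|\hat f-f\|_P\le C\,\frac{d^{13/3}(\log n)^{8/3}}{n^{1/3}}+Cd^3\log n\,\Bigl(\inf_{h\in\mathcal M}\|h-f\|_P+\sqrt{\frac{\log(1/\delta)}{n}}\Bigr).\tag{4.2}$$

*For a fixed design with independent responses, the same bound holds with $\|\cdot\|_n$ in place of $\|\cdot\|_P$.*

Under (1.1) the infimum is zero. For fixed $\delta$, error $\epsilon$ is then reached with $d^{13}/\epsilon^3$ observations, up to logarithmic factors. The exponent of $n$ cannot be improved, as the following classical bound shows.

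**PROPOSITION 4.1.** *For all $n$ and $d$ and every estimator $\check f$, there is a binary response model of the form (1.1) with $E\|\check f-f\|_P\ge cn^{-1/3}$.*

Two remarks are in order.

1. Several parts of the construction have precedents. Improving a fit by testing its level sets is the principle behind the regression graphs of Kalai (2004) and behind multicalibration [Hébert-Johnson et al. (2018), Globus-Harris et al. (2023)]. The update in Step 2 is the multiplicative update of Kivinen and Warmuth (1997). Step 3 adapts the use of small infeasible subsystems in Amaldi and Kann (1998). The new ingredient is Theorem 3.1, which makes the tests work without any regularity.
2. Step 2 consults the responses in only $LT$ rounds, a number polynomial in $d$ and $\log n$. This is why the whole sample can be reused in every round without losing the exponent $1/3$.

## 5. Some examples

**EXAMPLE 1 (Binary choice).** For binary $Y$ and a classifier $\psi:\mathbb R^d\to\{0,1\}$, let $R_\tau(\psi)=E\rho_{1-\tau}(Y-\psi(X))$.

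**COROLLARY 5.1.** *For all $\tau\in(0,1)$ simultaneously, the halfspace classifier $\hat\psi_\tau=I(\hat f>\tau)$ satisfies*

$$R_\tau(\hat\psi_\tau)-\min_\psi R_\tau(\psi)\le\|\hat f-f\|_P.$$

The misclassification rate is $2R_{1/2}$. Suppose the labels of a halfspace are flipped with a probability that is at most $1/2$ and is a nonincreasing function of the distance to the boundary. Then (1.1) holds, so CIR approaches the Bayes error in polynomial time with no margin condition. A constant flip probability is the case solved by Blum et al. (1998) and Cohen (1997).

**EXAMPLE 2 (Conditional distributions).** Let $Y$ be real, and suppose that $P(Y>c_j\mid X)=u_j(\beta^TX)$ for thresholds $c_1,\dots,c_J$ and nondecreasing functions $u_j$. This holds whenever $Y=H(\beta^TX,\varepsilon)$, with $\varepsilon$ independent of $X$ and $H$ nondecreasing in its first argument. It covers linear, censored, ordinal and transformation models with arbitrary errors.

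Choose weights $\nu_j\ge0$ that sum to one, and apply CIR to the composite response $\sum_j\nu_jI(Y>c_j)$. Its regression function $f$ belongs to $\mathcal M$. Divide $[0,1]$ into $\lceil n^{1/3}\rceil$ equal bins, and take a second sample of size $n$. Among its observations for which $\hat f$ falls in the same bin as $\hat f(x)$, let $\hat p_j(x)$ be the proportion with $Y>c_j$. Put $\hat p_j(x)=0$ if there are none.

**COROLLARY 5.2.** *Conditionally on the first sample,*

$$\sum_{j=1}^J\nu_j\,E\bigl|\hat p_j(X)-u_j(\beta^TX)\bigr|\le2\|\hat f-f\|_P+3n^{-1/3}.$$

One run of CIR thus gives a slope that serves all thresholds, with a bound that does not depend on $J$.

## 6. Proofs

**PROOF OF LEMMA 3.1.** Start with $G=R$. Identify the span of the vectors with $\mathbb R^k$ by retaining $k$ suitable coordinates. For rational input, clear denominators so that the vectors are integral. Let $A$ be the identity, and define

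$$\Phi(A)=\sum_{i\in G}\log|Aa_i|^2-\frac{|G|}{k}\log(\det A)^2.$$

We iterate the following procedure. Sort the vectors by increasing $|Aa_i|$, and select a basis $b_1,\dots,b_k$ greedily in that order.

Suppose that for some $j<k$ the span of $b_1,\dots,b_j$ contains more than $j|G|/k$ of the vectors. Then restart with those vectors only. A restart lowers $k$ and raises $|G|/k$. So there are fewer than $d$ restarts, and $|G|/k\ge|R|/d$ throughout.

Otherwise $b_j$ has position at most $(j-1)|G|/k+1$ in the order, because all earlier vectors lie in the span of $b_1,\dots,b_{j-1}$. Write the sorted sum as the integral of a step function over $(0,|G|]$, and split this interval into $k$ equal parts. This gives

$$\sum_{i\in G}\log|Aa_i|^2\ge\frac{|G|}k\sum_{j=1}^k\log|Ab_j|^2.$$

By Hadamard's inequality, $\Phi(A)\ge(|G|/k)\log\det(b_1,\dots,b_k)^2$. For integral vectors this is nonnegative. For real vectors it is bounded below, since there are finitely many bases.

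Now test (3.1), and stop if it holds. If it fails, round an approximate eigenvector to obtain a rational vector $e$ with

$$\sum_{i\in G}\frac{(e^TAa_i)^2}{|e|^2|Aa_i|^2}\le\frac{3|G|}{4k}.$$

Entries with $O(\log(k+1))$ bits suffice, because the matrix of the quadratic form in (3.1) has norm at most $|G|$. Multiply $A$ on the left by $\mathrm{Id}+ee^T/(8|e|^2)$. Using $\log(1+t)\le t$, the change in $\Phi$ is at most

$$\frac{|G|}k\Bigl(\frac34\cdot\frac{17}{64}-2\log\frac98\Bigr)<-\frac{|G|}{30k}.$$

Hence the procedure terminates. For rational input the initial value of $\Phi$ is polynomial in the input length. So are the number of iterations and the bit length of $A$. $\square$

**PROOF OF THEOREM 3.1.** Let $\Lambda$ be the maximum in the statement. The dictionary is symmetric, so $|\sum_i\phi_ig_i|\le\Lambda$ for each of its elements.

Choose $j$ to minimize $\beta^Tx_j$ among the indices with $g_j\ge0$. If there are none, choose $j$ to maximize $\beta^Tx_j$. With $t_i=\beta^T(x_i-x_j)$, monotonicity gives

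$$g_it_i\ge0\qquad\text{for all }i\in S.\tag{6.1}$$

We use only the vectors recorded for this center. Since $g$ is constant on $I_0$, we have $\sum_{I_0}|g_i|\le\Lambda$. We claim that in every pass

$$\sum_{i\in I}|g_i|\le5d\Lambda.\tag{6.2}$$

There is $b\in\mathbb R^k$ with $\beta^Ta=b^TAa$ for all $a\in V$. If $b=0$, then $g$ is constant on $G$ and (6.2) is immediate. Otherwise put $\gamma=b/|b|$, so that $t_i=|b|\,r_i\,\gamma^Tp_i$ on $G$. Define

$$B=\bigl\{i\in G:|\gamma^Tp_i|\ge(4k)^{-1/2}\bigr\}.$$

Since $r_i\le|Aa_i|$, an index outside $B$ contributes less than $1/(4k)$ to the sum in (3.1). An index in $B$ contributes at most one. Thus $|B|\ge|G|/(4k)$, and therefore $|B|\ge|I|$.

By (6.1), every term $g_i\gamma^Tp_i$ is nonnegative. Hence

$$(4k)^{-1/2}\sum_{i\in B}|g_i|\le\sum_{i\in G}g_i\gamma^Tp_i=\sum_{l=1}^k\gamma_l\sum_{i\in G}p_{il}g_i\le\sqrt k\,\Lambda,$$

that is,

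$$\sum_{i\in B}|g_i|\le2k\Lambda.\tag{6.3}$$

We next show that

$$\min\Bigl\{\sum_{i\in I}(g_i)_+,\ \sum_{i\in I}(g_i)_-\Bigr\}\le\sum_{i\in B}|g_i|.\tag{6.4}$$

This is clear if $I\subset B$. Otherwise $|B\setminus I|\ge|I\setminus B|\ge1$. Let $l$ minimize $|g_l|$ over $B\setminus I$. For $i\in I\setminus B$ we have $r_i\le r_l$, and so

$$|t_i|<|b|\,r_i(4k)^{-1/2}\le|b|\,r_l(4k)^{-1/2}\le|t_l|.$$

Suppose $t_l>0$. Then $t_i<t_l$, and monotonicity gives $g_i\le g_l$. Consequently

$$\sum_{i\in I}(g_i)_+\le\sum_{i\in I\cap B}|g_i|+|I\setminus B|\,|g_l|\le\sum_{i\in B}|g_i|.$$

If $t_l<0$, then $g_i\ge g_l$, and the same bound holds for the negative parts. This proves (6.4).

The sum $\sum_I|g_i|$ equals $|\sum_Ig_i|$ plus twice the minimum in (6.4). The indicator of $I$ is in the dictionary. So (6.3) and (6.4) give $\sum_I|g_i|\le(1+4k)\Lambda$, and (6.2) follows.

Each pass deletes at least $|G|/(4k)\ge|R|/(4d)$ indices. There are therefore at most $4d\log m+1$ passes. The deleted sets and $I_0$ partition $S$, and

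$$\sum_{i\in S}|g_i|\le\{1+5d(4d\log m+1)\}\Lambda\le20d^2(1+\log m)\Lambda.\qquad\square$$

The analysis of Step 3 is deterministic, and we state it separately.

**LEMMA 6.1.** *For any $\tilde v\in[0,1]^n$, Step 3 stops after at most $n^2+n$ increments, runs in polynomial time and returns $\hat f\in\mathcal M$. For every $h\in\mathcal M$,*

$$\|\hat f-\tilde v\|_n\le2(d+1)\bigl(\|h-\tilde v\|_n+1/n\bigr).$$

**PROOF.** By Gordan's theorem, (4.1) is infeasible exactly when zero lies in the convex hull of the active differences $x_i-x_j$. By Carathéodory's theorem, $d+1$ of these differences then suffice. Linear programming finds either a solution or such a subsystem.

Fix $h\in\mathcal M$, and put $e_i=|h(x_i)-\tilde v_i|$. If $(i,j)$ is active, $s_i\ge e_i$ and $s_j\ge e_j$, then $h(x_i)>h(x_j)$. In that case the slope of $h$ satisfies the inequality for $(i,j)$. Every infeasible subsystem therefore contains an index with $s_i<e_i$.

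It follows that each increment lowers the integer $\sum_i\lceil n(e_i-s_i)_+\rceil$ by at least one. Its initial value is at most $n^2\|h-\tilde v\|_n+n$, which bounds the number of increments. Each increment adds at most $2(d+1)/n$ to $\sum_is_i$. So at termination

$$\|s\|_n\le2(d+1)\bigl(\|h-\tilde v\|_n+1/n\bigr).$$

The function $\hat u$ is nondecreasing with values in $[0,1]$, and $\hat f(x_j)\ge\tilde v_j-s_j$. If $\hat\beta^Tx_i\le\hat\beta^Tx_j$, then $(i,j)$ is not active, so $\tilde v_i-s_i\le\tilde v_j+s_j$. Hence also $\hat f(x_j)\le\tilde v_j+s_j$. Thus $\|\hat f-\tilde v\|_n\le\|s\|_n$. $\square$

**PROOF OF THEOREM 4.1.** *Running time.* Step 2 has $LT$ rounds, and each round builds at most $K\le n$ dictionaries. A dictionary depends only on a subset of the design, so its entries have bit length bounded by a fixed polynomial in the input length. Each weight is a product of at most $T$ factors formed from these entries. Each iterate is a sum of at most $LT$ vectors formed from the weights. Exact rational arithmetic therefore takes polynomial time. Lemma 6.1 covers Step 3.

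For the risk bound we may assume $n\ge D^2L^3$, since (4.2) is trivial otherwise. We first treat a fixed design.

*The noise.* Put $N=2(d+1)n^2$, so that $|\mathcal A(v)|\le N^K$. The responses affect Step 2 only through the choice of one element of $\mathcal A(v_t)$ in each round. Consider all possible sequences of such choices. The union $\mathcal A^*$ of all the sets $\mathcal A(v_t)$ that can arise depends only on the design, and

$$|\mathcal A^*|\le\sum_{t=1}^{LT}N^{Kt}\le2N^{KLT}.$$

By Hoeffding's inequality and a union bound, with probability at least $1-\delta$,

$$\max_{\phi\in\mathcal A^*}|\langle\phi,y-f\rangle_n|\le\lambda,\qquad \lambda^2=\frac{KLT\log N+\log(4/\delta)}{2n}.\tag{6.5}$$

We work on this event. Fix $h\in\mathcal M$, and put

$$\omega=\lambda+\|f-h\|_n,\qquad \epsilon=8D(1/K+\omega).$$

Then $|\langle\phi,y-h\rangle_n|\le\omega$ for all $\phi\in\mathcal A^*$.

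*One round.* Let $v$ be any iterate $v_t$. On a nonempty bin $S_q$, apply Theorem 3.1 to $g=h-q/K$. There $|v_i-q/K|\le1/K$, and $20d^2(1+\log|S_q|)\le D$. We obtain $\phi^*\in\mathcal D(S_q)$ with

$$\sum_{i\in S_q}\phi_i^*(h_i-v_i)\ge\frac1D\sum_{i\in S_q}|h_i-v_i|-\frac{2|S_q|}K.$$

At indices with $v_i\notin[0,1]$, the prescribed signs give $\phi_i^*(h_i-v_i)=|h_i-v_i|$. Assembling these pieces yields $\phi^*\in\mathcal A(v)$ with

$$\langle\phi^*,h-v\rangle_n\ge\|h-v\|_n/D-2/K.$$

Since $\phi(v)$ maximizes $\langle\phi,y-v\rangle_n$, we have $\langle\phi(v),h-v\rangle_n\ge\langle\phi^*,h-v\rangle_n-2\omega$. Therefore

$$\|h-v\|_n\le D\,\langle\phi(v),h-v\rangle_n+\epsilon/4.\tag{6.6}$$

*One stage.* Consider stage $\ell$, with $\theta=2^{-\ell}$, and suppose that $\|h-v^{(\ell)}\|_n\le\theta$. Put $\alpha=1/(8D)$ and

$$\mu_t=\theta^{-1}\langle\phi_t,v_t-v^{(\ell)}\rangle_n,\qquad M=\max_i\Bigl|\sum_{t=1}^T\phi_{t,i}\Bigr|.$$

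In round $t$ the total weight is multiplied by $1+\alpha\mu_t$. Its final value is thus at most $2n\exp(\alpha\sum_t\mu_t)$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, some individual weight ends at a value of at least $\exp(\alpha M-\alpha^2T)$. Comparing the two bounds gives

$$M-\sum_t\mu_t\le\alpha T+\frac{\log(2n)}\alpha\le\frac T{4D}.$$

Also $\sum_t\langle\phi_t,h-v^{(\ell)}\rangle_n\le\theta M$. Hence

$$\frac1T\sum_t\langle\phi_t,h-v_t\rangle_n\le\frac\theta{4D}.$$

Averaging (6.6) over $t$ and using convexity of the norm, we get

$$\|h-v^{(\ell+1)}\|_n\le\theta/4+\epsilon/4.\tag{6.7}$$

This is at most $\theta/2$ whenever $\theta\ge\epsilon$.

*All stages.* Let $\ell^*$ be the first $\ell\ge0$ with $2^{-\ell}<\epsilon$. We have $\ell^*\le L$, because $2^{-L}<1/K$. Since $\|h-v^{(0)}\|_n\le1$, induction with (6.7) gives $\|h-v^{(\ell^*)}\|_n\le2^{-\ell^*}<\epsilon$.

By construction, $\|v^{(\ell+1)}-v^{(\ell)}\|_n\le2^{-\ell}$ in every stage. The remaining stages therefore move the fit by less than $2\epsilon$ in total. Truncation to $[0,1]$ cannot increase the distance to $h$, so $\|h-\tilde v\|_n\le3\epsilon$. Lemma 6.1 now gives

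$$\|\hat f-h\|_n\le3(2d+3)\epsilon+2(d+1)/n\le Cd\epsilon.$$

Our assumption $n\ge D^2L^3$ implies $\log N\le CL$ and $K\le2(n/(D^2L^3))^{1/3}$. By (6.5),

$$\frac1K+\lambda\le C\Bigl(\frac{D^2L^3}n\Bigr)^{1/3}+C\sqrt{\frac{\log(1/\delta)}n}.$$

Substituting $D=20d^2L$, we conclude that

$$\|\hat f-h\|_n\le C\frac{d^{13/3}L^{8/3}}{n^{1/3}}+Cd^3L\Bigl(\|f-h\|_n+\sqrt{\frac{\log(1/\delta)}n}\Bigr).\tag{6.8}$$

The fixed-design statement follows from the triangle inequality.

*Random design.* Fix $h\in\mathcal M$ with $\|h-f\|_P$ within $1/n$ of the infimum. Apply (6.8) conditionally on the design, with $\delta/3$ in place of $\delta$. By Hoeffding's inequality, with probability at least $1-\delta/3$,

$$\|f-h\|_n\le\|f-h\|_P+C\sqrt{\log(1/\delta)/n}.$$

For $h_1,h_2\in\mathcal M$,

$$|h_1(x)-h_2(x)|=\int_0^1I\bigl(x\in\{h_1>\tau\}\,\triangle\,\{h_2>\tau\}\bigr)\,d\tau.$$

Each level set is an open or closed halfspace, the empty set or $\mathbb R^d$. Their symmetric differences form a class of Vapnik–Chervonenkis dimension at most $Cd$. With probability at least $1-\delta/3$, the empirical and true probabilities of all sets in this class differ by at most $C\sqrt{(d+\log(1/\delta))/n}$.

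Integrating over $\tau$, the same quantity bounds $\|\hat f-h\|_P-\|\hat f-h\|_n$. Combining the three events and using the triangle inequality gives (4.2). $\square$

**PROOF OF PROPOSITION 4.1.** Let $J=\lceil n^{1/3}\rceil$. Let the first coordinate of $X$ be uniform on $\{1,\dots,2J\}$ and the others zero, and let $\beta$ be the first unit vector. For $\sigma\in\{0,1\}^J$, take a nondecreasing link with

$$u_\sigma(2j-1)=\frac14+\frac{j-1}{2J},\qquad u_\sigma(2j)=u_\sigma(2j-1)+\frac{\sigma_j}{2J}.$$

All these values lie in $[1/4,3/4]$. Changing one coordinate of $\sigma$ changes the regression function by $1/(4J^2)$ in $\|\cdot\|_P$. The Kullback–Leibler divergence between the two corresponding samples is at most $2n/(3J^3)\le2/3$. Assouad's lemma [Tsybakov (2009), Section 2.7] gives a maximal risk of at least $cJ\cdot J^{-2}$. $\square$

**PROOF OF COROLLARY 5.1.** Given $X=x$, the risks of predicting $0$ and $1$ differ by $f(x)-\tau$. The excess risk of $\hat\psi_\tau$ is therefore the expectation of $|f-\tau|$ over the set where $I(\hat f>\tau)\ne I(f>\tau)$. On that set $|f-\tau|\le|\hat f-f|$. $\square$

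**PROOF OF COROLLARY 5.2.** Write $h_j(x)=u_j(\beta^Tx)$ and $M=\lceil n^{1/3}\rceil$. The differences $h_j(x)-h_j(x')$ have a common sign, so

$$\sum_j\nu_j|h_j(x)-h_j(x')|=|f(x)-f(x')|.$$

Given $X$, let $X'$ be an independent draw from the covariate distribution conditioned on the bin of $\hat f(X)$. Then $X'$ has the same marginal law as $X$. Put $\bar h_j(X)=E\{h_j(X')\mid X\}$. By Jensen's inequality,

$$\sum_j\nu_jE|h_j(X)-\bar h_j(X)|\le E|f(X)-f(X')|\le2\|\hat f-f\|_P+1/M.$$

Suppose a bin has probability $\pi>0$ and receives $Z$ observations from the second sample. Given $Z$, the mean absolute difference between $\hat p_j$ and $\bar h_j$ on that bin is at most $(Z+1)^{-1/2}$. Moreover $E(Z+1)^{-1/2}\le(n\pi)^{-1/2}$. Weighting by $\pi$ and summing over the bins gives at most $\sqrt{M/n}$. Finally, $1/M+\sqrt{M/n}\le3n^{-1/3}$. $\square$

## 7. Concluding remarks

We have shown that the monotone single index model can be fitted in polynomial time with no assumption on the link or the design. In mean absolute error, the price relative to the minimax rate is at most a polynomial in $d$ and $\log n$. The result has a parallel in composite quantile regression: a problem that is badly behaved at one level becomes manageable when all levels are tied to one slope.

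The result has limits. The power of $d$ in (4.2) is large, and we do not claim that it is sharp. The constants in CIR were chosen for the proof, and we have not studied its numerical performance. CIR does not compute the least squares estimator, and our optimality statement concerns absolute error rather than squared error. We also make no claim about $\hat\beta-\beta$, since the slope need not be identified at this level of generality. Determining the best dependence on $d$ that is attainable in polynomial time remains an open problem.
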